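\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equidistribution speed at non-attracting points]{Equidistribution speed of iterated preimages of non-attracting points on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao--Ji and Okuyama showed that, for a rational map $f$ of degree $d\geq 2$, the iterated preimages of a point $a$ which is not super-attracting periodic equidistribute with speed $O(nd^{-n})$. For $\sC^2$ observables we improve this to $O((\log n)^2d^{-n})$, for every $f$ and every $a$ which is not an attracting periodic point. If no recurrent critical orbit accumulates at $a$, we obtain $O((\log n)\,d^{-n})$, and this order is attained at parabolic points. The order $nd^{-n}$ is attained at attracting points, which answers a question of Hao--Ji.
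\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a rational map $f:\P^1\to\P^1$ of degree $d\geq 2$, with Julia set $\sJ_f$ and measure of maximal entropy $\mu_f$. For a point $a\in\P^1$ and a continuous observable $\phi:\P^1\to\R$, put
$$e_n(a,\phi):=\langle d^{-n}(f^n)^*(\delta_a)-\mu_f,\phi\rangle .$$
By the work of Brolin \cite{Br}, Lyubich \cite{Ly} and Freire--Lopes--Ma\~n\'e \cite{FLM}, this quantity tends to $0$ for all $a$ with at most two exceptions. We study how fast it does so.

Exponential bounds are due to Drasin--Okuyama \cite{DO} and, on $\P^k$, to Dinh--Sibony \cite{DS}. The best general bound that we know of was found independently by Hao--Ji \cite{HJ} and Okuyama \cite{Ok1}:

\begin{thm}\label{thm:known}
If $a$ is not a super-attracting periodic point, there is $C=C(f,a)$ such that $|e_n(a,\phi)|\leq Cnd^{-n}\|\phi\|_{\sC^2}$ for all $n\geq1$ and all $\sC^2$ observables $\phi$.
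\end{thm}

Hao--Ji obtain the same order for H\"older continuous d.s.h.\ observables. Both proofs rest on the estimates of Denker--Przytycki--Urba\'nski \cite{DPU}, which control the pull-backs of balls of exponentially small radius. This is where the factor $n$ comes from.

\medskip

We show that only attracting cycles can produce this factor. We write $|x-y|$ for the spherical distance, scaled so that the sphere has diameter $1$, and $\omega$ for the spherical area form of mass $1$. If $dd^c\phi=h\omega$, we set $\|dd^c\phi\|_p:=\|h\|_{L^p(\omega)}$. Let $\sA_f$ be the finite set of attracting periodic points, super-attracting ones included. If it is empty we put $\dist(a,\sA_f):=1$.

\begin{thm}\label{thm:main}
Let $f$ be any rational map of degree $d\geq2$, and let $1<p\leq\infty$. There is $C=C(f,p)$ such that for every $a\notin\sA_f$, every $n\geq2$ and every continuous $\phi$ with $dd^c\phi\in L^p$,
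$$|e_n(a,\phi)|\leq C\left[(\log n)^2+\log\frac{1}{\dist(a,\sA_f)}\right]d^{-n}\,\|dd^c\phi\|_p .$$
\end{thm}

In particular, the bound is uniform on the Julia set:

\begin{cor}\label{cor:julia}
There is $C=C(f)$ such that for all $a\in\sJ_f$, $n\geq 2$ and $\phi$ of class $\sC^2$,
$$|e_n(a,\phi)|\leq C(\log n)^2d^{-n}\|\phi\|_{\sC^2}.$$
\end{cor}

Theorem \ref{thm:main} is a consequence of the following area estimate.

\begin{thm}\label{thm:area}
There is $C=C(f)$ such that for all $a\notin\sA_f$, $n\geq2$ and $0<r<1$,
$$\omega\Big\{z:\ \min_{0\leq k\leq n}|f^k(z)-a|<r\dist(a,\sA_f)\Big\}\leq n^C\,r^{1/(C\log n)}.$$
\end{thm}

One logarithm can be removed away from recurrent critical orbits. Here a critical point is called \emph{recurrent} if it is not periodic and belongs to the limit set of its own forward orbit.

\begin{thm}\label{thm:log}
Let $1<p\leq\infty$. Suppose that $a\notin\sA_f$ and that $a$ is not in the limit set of a recurrent critical point. There is $C=C(f,a,p)$ such that for every $n\geq2$ and every continuous $\phi$ with $dd^c\phi\in L^p$,
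$$|e_n(a,\phi)|\leq C(\log n)\,d^{-n}\,\|dd^c\phi\|_p .$$
\end{thm}

This applies to the parabolic points of geometrically finite maps, which are excluded from the bound $O(d^{-n})$ of \cite[Theorem 1.4]{HJ}.

\medskip

The proofs follow the largest ball that can be pulled back univalently along a given orbit. This is the setting of the telescope argument of Levin--Przytycki--Shen \cite[\S2]{LPS}, who use the absence of attracting cycles to obtain subexponential lower bounds for derivatives. We show that the radius of this ball loses only a power of $n$, apart from the effect of close approaches to critical points (Proposition \ref{prop:radius}). The main point is that the critical orbits can stop the pull-back at only $O(\log n)$ different scales. We then bound the close approaches of a typical orbit by a first entry argument (Proposition \ref{prop:crit}). That argument borrows from Przytycki's shrinking neighborhoods \cite{Pr} and Rivera-Letelier's backward contraction \cite{RL}, but it needs no hypothesis on $f$.

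\medskip

The next result gives lower bounds. In it, $\|\phi\|_\alpha$ is the $\alpha$-H\"older constant of $\phi$ and $\|dd^c\phi\|$ is the total variation of the measure $dd^c\phi$.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item Let $f$ be a polynomial and let $a\in\C$ be a periodic point of period $m$. There are a smooth $\phi$ and $\varepsilon>0$ such that, for all large multiples $n$ of $m$,
\begin{align*}
|e_n(a,\phi)|&\geq\varepsilon\, nd^{-n}&&\text{if $a$ is attracting},\\
|e_n(a,\phi)|&\geq\varepsilon(\log n)\,d^{-n}&&\text{if $a$ is parabolic}.
\end{align*}
\item For every rational map $f$ of degree $d\geq 2$ there are $\alpha>0$ and $C>0$ with the following property. For each $a\in\P^1$ and $n\geq1$ there is a d.s.h.\ function $\phi$ with
$$\|\phi\|_\alpha+\|dd^c\phi\|\leq C\quad\text{and}\quad |e_n(a,\phi)|\geq(n-C)d^{-n}.$$
\end{enumerate}
\end{thm}

Part (1), applied to an attracting point with nonzero multiplier, answers \cite[Question 1.7]{HJ} affirmatively in every degree. It also shows that $\sA_f$ must be excluded in Theorem \ref{thm:main}, and that Theorem \ref{thm:log} is sharp. Part (2) explains our class of observables: in the H\"older d.s.h.\ norm of \cite{HJ} with small exponent, the factor $n$ cannot be lowered at any point.

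So the worst growth of $d^n|e_n(a,\phi)|$ for $a\notin\sA_f$ and smooth $\phi$ lies between $\log n$ and $(\log n)^2$. We have not been able to close this gap.

\begin{que}\label{que}
Does Theorem \ref{thm:main} hold with $\log n$ in place of $(\log n)^2$?
\end{que}

The second logarithm enters our argument only through Proposition \ref{prop:crit}, which concerns the finitely many critical points.

For periodic points instead of preimages, Okuyama \cite{Ok2} has recently derived the speed $O(nd^{-n})$ from an area estimate proved by a different method.

\section{Distortion and returns to nested balls}

We fix $f$ and an integer $n\geq2$. Unless stated otherwise, $C\geq1$ is a constant which depends only on $f$ and may change from line to line. We write $X\asymp Y$ for $Y/C\leq X\leq CY$. Derivatives are measured in the spherical metric, and $z_i:=f^i(z)$.

Let $\sC'_f$ be the set of non-periodic critical points. It has at most $N:=2d-2$ elements. If $c\in\sC'_f$ has local degree $\ell\leq d$, then for all $x\in\P^1$ and all connected sets $X\ni c$,
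\begin{equation}\label{eq:local}
|f(x)-f(c)|\leq C|x-c|^\ell,\qquad \diam X\leq C(\diam f(X))^{1/\ell}.
\end{equation}

Fix two disjoint cycles $Z_1,Z_2$ of period at least $2$. Choose $0<\delta_0<1/10$ so that every ball of radius $\delta_0$ misses $Z_1$ or $Z_2$, and so that $B(c,\delta_0)\cap\sA_f=\emptyset$ for all $c\in\sC'_f$. A ball is \emph{admissible} if it has radius at most $\delta_0$ and does not meet $\sA_f$. The Schwarz lemma gives the following fact.

\medskip
\noindent\textbf{(S)} \emph{No iterate of $f$ maps an admissible ball into a compact subset of that ball.}
\medskip

An \emph{inverse branch} of $f^j$ on a ball $B$ is a holomorphic map $\psi:B\to\P^1$ with $f^j\circ\psi=\mathrm{id}$. It is univalent, and $\psi(B)$ is a component of $f^{-j}(B)$. Two inverse branches of $f^j$ on $B$ which agree at one point are equal. We use Koebe's theorem in the following form.

\begin{lem}\label{lem:koebe}
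Let $\psi$ be an inverse branch of an iterate of $f$ on $B(x,R)$, where $R\leq\delta_0$, and let $U$ be its image.
\begin{enumerate}
\item If $b\notin U$, and $w,w'\in U$ are at hyperbolic distance $h$ in $U$, then $|w'-b|\leq Ce^{2h}|w-b|$.
\item For $\xi\in B(x,R/2)$ we have $R|D\psi(\xi)|\asymp\dist(\psi(\xi),\partial U)\asymp R|D\psi(x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
The simply connected domain $U$ omits $Z_1$ or $Z_2$. Given $b\notin U$, we can therefore find $b'\notin U$ with $|b-b'|\geq1/C$. Take a M\"obius coordinate $\zeta$, of bounded spherical distortion, in which $b=0$ and $b'=\infty$. By the one-quarter theorem, the hyperbolic metric of $U$ (of curvature $-1$) is at least $|d\zeta|/(2|\zeta|)$. Hence $|\zeta(w')|\leq e^{2h}|\zeta(w)|$. Since $|w-b|\asymp\min(1,|\zeta(w)|)$, this proves (1).

Now let $b$ be a point of $\partial U$ nearest to $w$. The same lower bound and the Schwarz lemma show that the hyperbolic density of $U$ at $w$ is $\asymp1/\dist(w,\partial U)$. This is the first comparison in (2). The second follows from (1).
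\end{proof}

The next lemma is the source of the logarithms. It is the familiar count of distinct subset sums.

\begin{lem}\label{lem:sums}
Let $y\in\P^1$ and $R_1>r_1\geq R_2>r_2\geq\dots\geq R_m>r_m>0$. Suppose that there are integers $1\leq q_i\leq Nn$ with
$$f^{q_i}(B(y,r_i))\subset B(y,R_i)\setminus B(y,r_i)\qquad(1\leq i\leq m).$$
Then $m\leq C\log n$.
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,m\}$ put $q_S:=\sum_{i\in S}q_i$. Suppose that $S$ has least element $i$. Applying the maps $f^{q_l}$, $l\in S$, in decreasing order of $l$, we get
$$f^{q_S}(y)\in B(y,R_i)\setminus B(y,r_i).$$
These annuli are disjoint and do not contain $y$. So $q_S\neq q_{S'}$ whenever $S,S'$ are disjoint and not both empty. After cancelling common terms, we see that all $2^m$ sums are distinct. Thus $2^m\leq mNn+1$.
\end{proof}

\section{Radius of the univalent pull-back of a ball}\label{sec:radius}

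Let $0\leq k\leq n$, and let $z$ be a point whose orbit contains no critical point. Put $y:=z_k$ and choose $\tau_0>0$ such that $B(y,\tau_0)$ is admissible. For $0\leq j\leq k$, let $\tau_j\leq\tau_0$ be the largest radius for which $f^j$ has an inverse branch $\psi_j$ on $B(y,\tau_j)$ with $\psi_j(y)=z_{k-j}$. Then $\tau_0\geq\tau_1\geq\dots\geq\tau_k>0$. Put $\theta_j:=\tau_j/\tau_{j-1}$.

We call $j$ a \emph{hit} if $\theta_j<1$. In that case $\psi_j$ is a lift of $\psi_{j-1}$ under $f$, and it extends continuously to the closed ball $\overline B(y,\tau_j)$. By maximality of $\tau_j$, it sends some boundary point $\xi$ to a critical point $c$. We choose one such pair $(\xi,c)$ and say that $j$ is a hit \emph{at} $c$. Then
\begin{equation}\label{eq:hit}
\xi=f^j(c),\qquad|\xi-y|=\tau_j,\qquad\psi_i(\xi)=f^{j-i}(c)\quad(0\leq i\leq j).
\end{equation}
Since $\xi$ lies in an admissible ball, $c\in\sC'_f$.

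In this section $M$ is a large constant depending only on $f$. The constants $C$ in the proofs of Lemmas \ref{lem:four} and \ref{lem:jump} do not depend on $M$.

\begin{lem}\label{lem:four}
Let $j_0<j_1<j_2<j_3$ be hits at the same critical point. Suppose that $j_3<2j_0$ and that $\tau_{j_{i+1}}\leq\tau_{j_i}/M$ for $i=0,1,2$. Put $\tau:=\tau_{j_2}$. Then
$$f^{j_3-j_2}(B(y,\tau/M))\subset B(y,M\tau)\setminus B(y,\tau/M).$$
\end{lem}

\begin{proof}
Let $c$ be the critical point and write $\xi_i:=f^{j_i}(c)$. Put
$$R:=\tau_{j_0},\qquad r:=\tau_{j_1},\qquad q:=j_2-j_1,\qquad q':=j_3-j_2.$$
As $q+q'<j_0$, the branches $\psi_q,\psi_{q'},\psi_{q+q'}$ are defined on $B(y,R)$. By \eqref{eq:hit},
$$\psi_q(\xi_2)=\xi_1,\qquad\psi_{q'}(\xi_3)=\xi_2,\qquad\psi_{q+q'}(\xi_3)=\xi_1.$$

We first bound derivatives from above. By (S), the domain $\psi_q(B(y,R/2))$ does not contain $B(y,R)$. So its boundary passes within $2R$ of $\xi_1=\psi_q(\xi_2)$. The same reasoning applies to $\psi_{q'}$, and Lemma \ref{lem:koebe}(2) gives
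\begin{equation}\label{eq:lip}
|D\psi_q|\leq C\quad\text{and}\quad|D\psi_{q'}|\leq C\quad\text{on }B(y,R/4).
\end{equation}

Next we bound $|D\psi_{q'}|$ from below. For $M$ large, $\psi_{q'}$ maps $B(y,2r)$ into $B(y,R/4)$. Hence $\psi_q\circ\psi_{q'}$ is an inverse branch of $f^{q+q'}$ on $B(y,2r)$. It agrees with $\psi_{q+q'}$ at $\xi_3$, so the two are equal. Evaluating at $\xi_2$ and using \eqref{eq:hit} twice, we find
\begin{equation}\label{eq:commute}
\psi_q(\psi_{q'}(\xi_2))=f^{j_2-q-q'}(c)=f^{j_1-q'}(c)=\psi_{q'}(\xi_1).
\end{equation}
Let $\lambda$ be the supremum of $|D\psi_{q'}|$ on $B(y,2r)$. Both $\psi_{q'}(\xi_1)$ and $\psi_{q'}(\xi_2)$ lie within $2\lambda r$ of $\psi_{q'}(\xi_3)=\xi_2$. So the right side of \eqref{eq:commute} is within $2\lambda r$ of $\xi_2$. By \eqref{eq:lip}, the left side is within $C\lambda r$ of $\psi_q(\xi_2)=\xi_1$. But $|\xi_1-\xi_2|\geq r/2$, and therefore $\lambda\geq1/C$.

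By Lemma \ref{lem:koebe}(2), we now have $|D\psi_{q'}|\asymp1$ on $B(y,R/4)$, and
$$\psi_{q'}(B(y,R/4))\supset B(\xi_2,R/C)\supset B(y,r).$$
Thus $f^{q'}$ is $C$-bi-Lipschitz on $B(y,r)$, and it sends $\xi_2$ to $\xi_3$. If $x\in B(y,\tau/M)$, then $|x-\xi_2|\asymp\tau$, and so $|f^{q'}(x)-\xi_3|\asymp\tau$. Since $|\xi_3-y|\leq\tau/M$, the lemma follows for $M$ large.
\end{proof}

\begin{lem}\label{lem:scales}
If $j_1<\dots<j_m$ are hits with $\tau_{j_{i+1}}\leq\tau_{j_i}/M$ for all $i<m$, then $m\leq C\log n$.
\end{lem}

\begin{proof}
At the cost of a factor $N$, we may assume that all these hits are at the same critical point. Divide them into consecutive groups of four. There are at most $\log_2n$ groups in which the last hit is at least twice the first. Lemma \ref{lem:four} applies to each other group. The resulting radii $\tau$ differ by factors of at least $M^2$, so Lemma \ref{lem:sums} bounds the number of these groups by $C\log n$.
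\end{proof}

A large drop of the radius forces the orbit to pass close to a critical point:

\begin{lem}\label{lem:jump}
Let $j$ be a hit at $c$, and let $\tau_j<\tau\leq\tau_{j-1}/2$. Let $W$ be the component of $f^{-j}(B(y,\tau))$ containing $z_{k-j}$. Then $c\in W$, and there is $0<w\leq\delta_0$ such that
$$f^j(B(c,w))\subset B(y,\tau_{j-1})\qquad\text{and}\qquad\diam W\leq C(\tau/\tau_{j-1})^{1/d}\,w.$$
\end{lem}

\begin{proof}
The connected set $\psi_j(\overline B(y,\tau_j))$ contains $z_{k-j}$ and $c$, so $c\in W$. Let $U:=\psi_{j-1}(B(y,\tau_{j-1}))$ and $\beta:=\dist(f(c),\partial U)$. We have $f(c)\in f(W)=\psi_{j-1}(B(y,\tau))$. Lemma \ref{lem:koebe}(2) gives $\diam f(W)\leq C\beta\tau/\tau_{j-1}$. Let $\ell$ be the local degree at $c$ and take $w:=\beta^{1/\ell}/C$ with $C$ large. Then \eqref{eq:local} gives both $f(B(c,w))\subset U$ and the bound on $\diam W$.
\end{proof}

\begin{prop}\label{prop:radius}
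Let $0<\rho\leq1$, and suppose that $|z_{k-j}-c|\geq\rho$ whenever $j$ is a hit at $c$. Then
$$\tau_k\geq\tau_0\,(\rho/n)^C.$$
\end{prop}

\begin{proof}
We have $\tau_k/\tau_0=\prod_j\theta_j$. Call a hit $j$ a \emph{jump} if $\theta_j\leq1/M$.

We first treat the hits which are not jumps. Let $j_1$ be the first hit, and let $j_{i+1}$ be the first hit with $\tau_{j_{i+1}}\leq\tau_{j_i}/M$. By Lemma \ref{lem:scales}, this sequence has length $m\leq C\log n$. The product of the $\theta_j$ over $j_i<j<j_{i+1}$ exceeds $1/M$, and so does the product over $j>j_m$. Each $j_i$ which is not a jump contributes a further factor exceeding $1/M$. Hence the product of the $\theta_j$ over all non-jumps is at least $M^{-2m}\geq n^{-C}$.

For a jump $j$, let $W_j$ and $w_j$ be given by Lemma \ref{lem:jump} with $\tau=2\tau_j$. For $M$ large,
$$\diam W_j\leq\theta_j^{1/(2d)}w_j.$$
Let $j<j'$ be jumps at the same point $c$. The set $f^{j'-j}(B(c,w_{j'}))$ is connected, and $f^j$ maps it into $B(y,\tau_{j'-1})\subset B(y,\tau_j)$. By \eqref{eq:hit} it contains the point $f^{j'-j}(c)=\psi_j(f^{j'}(c))$ of $W_j$. So it is contained in $W_j\subset\overline B(c,\diam W_j)$. By (S), this forces $w_{j'}\leq\diam W_j$.

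If $j$ is the last jump at $c$, these inequalities combine to give
$$\rho\leq|z_{k-j}-c|\leq\diam W_j\leq\prod_{i\text{ jump at }c}\theta_i^{1/(2d)}.$$
Thus the product of the $\theta_j$ over all jumps is at least $\rho^{2dN}$.
\end{proof}

\section{Distance from a typical orbit to the critical points}

Let $K\geq8$ and $x\in\P^1$. Let $E(x)=E_{n,K}(x)$ be the set of points $z$ such that, for some $0\leq k\leq n$ and some $0<\tau\leq\delta_0$ with $\tau\geq K|z_k-x|$, there is an inverse branch of $f^k$ on $B(z_k,\tau)$ sending $z_k$ to $z$. We add to $E(x)$ the countably many points whose orbit contains a critical point. In the notation of Section \ref{sec:radius}, for every $k\leq n$ and every choice of $\tau_0$,
\begin{equation}\label{eq:typical}
z\notin E(x)\quad\Longrightarrow\quad\tau_k<K|z_k-x|.
\end{equation}

\begin{lem}\label{lem:E}
We have $\omega(E(x))\leq CnK^{-2}$.
\end{lem}

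\begin{proof}
Fix $k$. For each $v\in f^{-k}(x)$ which is not critical for $f^k$, let $\varphi_v$ be the inverse branch of $f^k$ with $\varphi_v(x)=v$, on the largest possible ball $B(x,R_v)$ with $R_v\leq\delta_0$. Let $U_v$ be its image.

The sets $U_v$ are pairwise disjoint. Indeed, suppose that $R_v\leq R_{v'}$ and that $U_v$ meets $U_{v'}$. As $U_{v'}$ is a component of $f^{-k}(B(x,R_{v'}))$, it contains $U_v$. Injectivity of $f^k$ on $U_{v'}$ then gives $v=v'$.

A branch as in the definition of $E(x)$ is defined on $B(x,\tau/2)$. So the corresponding point $z$ belongs to $\varphi_v(\overline B(x,2R_v/K))$ for some $v$. By Lemma \ref{lem:koebe}(2), this set has area at most $CK^{-2}\omega(U_v)$. Sum over $v$ and $k$.
\end{proof}

The rest of this section proves the following statement.

\begin{prop}\label{prop:crit}
There are constants $K_0$ and $C$, depending only on $f$, with the following property. If $K\geq K_0n^2$ and $z\notin\bigcup_{c\in\sC'_f}E(c)$, then
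$$|z_k-c|\geq K^{-C\log n}\qquad\text{for all }0\leq k\leq n\text{ and }c\in\sC'_f.$$
\end{prop}

Fix such $K$ and $z$, with $K_0$ large. For $x\in\sC'_f$ and an integer $s\geq1$, the ball $B_s(x):=B(x,K^{-s})$ is admissible. For $c,x\in\sC'_f$ define
\begin{align*}
T_{c,x}(s)&:=\min\big(\{t\geq1:f^t(c)\in B_s(x)\}\cup\{n+1\}\big),\\
\Phi_{c,x}(s)&:=\min\{u\geq1:f^t(B_u(c))\subset B_s(x)\text{ for some }1\leq t\leq n\},
\end{align*}
where $t,u$ are integers and $\min\emptyset=\infty$. Both functions are non-decreasing in $s$.

A \emph{window} of length $\Lambda\geq0$ at $x\in\sC'_f$ is an interval of positive integers $[s,s+\Lambda]$. It is \emph{visited} if $z_k\in B_{s+\Lambda}(x)$ for some $k\leq n$, and the least such $k$ is its \emph{entry time}. It is \emph{regular} if the following two conditions hold.

\begin{enumerate}
\item[(R1)] No $f^t$ with $1\leq t\leq Nn$ maps $B_{s+\Lambda+1}(x)$ into $B_s(x)$.
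\item[(R2)] $T_{c,x}(s+\Lambda+1)<2T_{c,x}(s)$ for every $c\in\sC'_f$.
\end{enumerate}

\begin{lem}\label{lem:regular}
In a family of pairwise disjoint windows of the same length at $x$, at most $C\log n$ are not regular.
\end{lem}

\begin{proof}
The function $T_{c,x}$ is non-decreasing with values in $[1,n+1]$. So at most $N\log_2(n+1)$ of the windows fail (R2).

Suppose that $[s,s+\Lambda]$ fails (R1) for some $t$. Put
$$R:=K^{-s},\qquad r:=K^{-s-\Lambda-1},\qquad \rho:=\frac{r^2}{KR}=K^{-s-2\Lambda-3}.$$
Since $x$ is a critical point of $f^t$ and $f^t(B(x,r))\subset B(x,R)$, the Schwarz lemma gives
$$\diam f^t(B(x,4\rho))\leq CR(\rho/r)^2=C\rho/K\leq\rho.$$
If $f^t(B(x,\rho))$ met $B(x,\rho)$, then $f^t$ would map $B(x,4\rho)$ into $B(x,2\rho)$, against (S). Therefore
$$f^t(B_{s+2\Lambda+3}(x))\subset B_s(x)\setminus B_{s+2\Lambda+3}(x).$$
If we keep every third window failing (R1), these annuli are disjoint, and Lemma \ref{lem:sums} applies.
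\end{proof}

For an integer $L\geq0$ put $\Delta(L):=d(L+2)$ and $\Lambda(L):=(3N+2)(\Delta(L)+2)$. The next lemma traces a visit to a regular window back to an earlier visit.

\begin{lem}\label{lem:step}
Let $\Lambda=\Lambda(L)$, and let $[s,s+\Lambda]$ be a regular visited window at $x$ with entry time $k$. Then there is $c\in\sC'_f$ such that $u:=\Phi_{c,x}(s)$ is finite and:
\begin{enumerate}
\item the window $[u,u+L]$ at $c$ is visited, with entry time less than $k$;
\item $\Phi_{c,x}(s+\Lambda)>u+L$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta=\Delta(L)$. We use the notation of Section \ref{sec:radius} with $y=z_k$ and $\tau_0=K^{-s}/2$. Then $B(y,\tau_0)\subset B_s(x)$, and $\tau_k<K^{1-s-\Lambda}$ by \eqref{eq:typical}.

\medskip
\noindent\textbf{Step 1:} \emph{there is a hit $j$ with}
\begin{equation}\label{eq:big}
\theta_j\leq K^{-\Delta}\qquad\text{and}\qquad\tau_{j-1}\geq K^{\Delta+1-s-\Lambda}.
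\end{equation}

Suppose not. For $0\leq i\leq3N$ put $R_i:=K^{-s-1-i(\Delta+2)}$. By the choice of $\Lambda$,
$$\tau_0>R_i>R_i/2\geq K^{\Delta+1-s-\Lambda}>\tau_k.$$
Consider the hits with $\tau_j\leq R_i$ and $\tau_{j-1}>R_i/2$. There are at most $n$ of them, and the product of their $\theta_j$ is at most $1/2$. So we can select one with $\theta_j\leq2^{-1/n}\leq1-1/(2n)$. Since \eqref{eq:big} fails, it satisfies
$$K^{-\Delta}R_i/2<\tau_j\leq R_i.$$
In this way we select $3N+1$ hits. Their radii exceed $K^{1-s-\Lambda}$ and differ by factors of at least $M$.

We claim that if a selected hit $j$ is at $c$, then
\begin{equation}\label{eq:sandwich}
T_{c,x}(s)\leq j\leq T_{c,x}(s+\Lambda+1).
\end{equation}
The first inequality holds because $f^j(c)\in B_s(x)$. For the second, assume that $t:=T_{c,x}(s+\Lambda+1)<j$, and let $U:=\psi_{j-t}(B(y,\tau_{j-1}))$. By \eqref{eq:hit}, $U$ contains the two points
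$$f^t(c)=\psi_{j-t}(f^j(c))\qquad\text{and}\qquad z_{k-j+t}=\psi_{j-t}(y).$$
Their hyperbolic distance in $U$ is at most $\log(4n)$, because $\theta_j\leq1-1/(2n)$. The first point lies in $B_{s+\Lambda+1}(x)$. The second lies outside $B_{s+\Lambda}(x)$, since $k$ is the entry time. If there were a point $b\in B_{s+\Lambda+1}(x)\setminus U$, Lemma \ref{lem:koebe}(1) would give
$$K^{-s-\Lambda}/2\leq|z_{k-j+t}-b|\leq Cn^2|f^t(c)-b|\leq 2Cn^2K^{-s-\Lambda-1},$$
which is false for $K\geq K_0n^2$. Hence $B_{s+\Lambda+1}(x)\subset U$, and $f^{j-t}$ maps this ball into $B_s(x)$. This contradicts (R1), so \eqref{eq:sandwich} holds.

Four of the selected hits, say $j_0<j_1<j_2<j_3$, are at the same critical point. By \eqref{eq:sandwich} and (R2), $j_3<2j_0$. By Lemma \ref{lem:four}, $f^{j_3-j_2}$ maps $B(y,\tau_{j_3})$ into $B(y,\tau_{j_1})$. The first ball contains $B_{s+\Lambda+1}(x)$, and the second is contained in $B_s(x)$. This again contradicts (R1), and Step 1 is complete.

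\medskip
\noindent\textbf{Step 2:} \emph{conclusion.}
Let $j$ be a hit satisfying \eqref{eq:big}, say at $c$. Apply Lemma \ref{lem:jump} with $\tau:=2K^{-\Delta}\tau_{j-1}$ to get $W$ and $w$. Since $\tau\geq2K^{1-s-\Lambda}$,
\begin{equation}\label{eq:cover}
f^j(W)=B(y,\tau)\supset B_{s+\Lambda-1}(x).
\end{equation}
We have $f^j(B(c,w))\subset B_s(x)$. Therefore $u=\Phi_{c,x}(s)$ is finite, and $w\leq K^{1-u}$ by the minimality of $u$. It follows that
$$\diam W\leq CK^{-\Delta/d}K^{1-u}=CK^{-u-L-1}<K^{-u-L}.$$
Thus $z_{k-j}\in W\subset B_{u+L}(c)$, which proves (1).

If (2) fails, then $f^t(W)\subset B_{s+\Lambda}(x)$ for some $t\geq1$. When $t<j$, this gives $z_{k-j+t}\in B_{s+\Lambda}(x)$, contrary to the definition of $k$. When $t\geq j$, \eqref{eq:cover} shows that $f^{t-j}$ maps $B_{s+\Lambda-1}(x)$ into $B_{s+\Lambda}(x)$, contrary to (S).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
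Define $L_N:=0$ and $L_{i-1}:=\Lambda(L_i)$ for $1\leq i\leq N$. These integers depend only on $d$. Suppose that $z_k\in B_S(x_0)$ for some $k\leq n$, some $x_0\in\sC'_f$ and some integer $S\geq1$. We must show that $S\leq C\log n$.

We construct points $x_i\in\sC'_f$ and families $\sI_i$ of pairwise disjoint visited windows of length $L_i$ at $x_i$, for $0\leq i\leq N$. Let $\sI_0$ consist of $\lfloor S/(L_0+1)\rfloor$ disjoint windows in $[1,S]$. Given $\sI_i$ with $i<N$, discard its non-regular windows and apply Lemma \ref{lem:step}, with $L=L_{i+1}$, to the others. At least a proportion $1/N$ of them yield the same critical point, which we call $x_{i+1}$. Let $\sI_{i+1}$ be the family of windows obtained at $x_{i+1}$. They are pairwise disjoint, by Lemma \ref{lem:step}(2) and the monotonicity of $\Phi_{x_{i+1},x_i}$. By Lemma \ref{lem:regular},
$$\#\sI_{i+1}\geq(\#\sI_i-C\log n)/N.$$

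If $S/\log n$ exceeds a constant depending on $f$, then $\sI_N$ is not empty. Take one of its windows and trace it back through the construction. We obtain windows $[s_i,s_i+L_i]$ at $x_i$, regular for $i<N$, with entry times $k_0>k_1>\dots>k_N$. By the definition of $\Phi$, there are $1\leq t_i\leq n$ with
$$f^{t_i}(B_{s_i}(x_i))\subset B_{s_{i-1}}(x_{i-1})\qquad(1\leq i\leq N).$$
Two of the $N+1$ points coincide, say $x_i=x_l=:x$ with $i<l$. Composing, we find $1\leq t\leq Nn$ with $f^t(B_{s_l}(x))\subset B_{s_i}(x)$. Condition (R1) for the $i$-th window forces $s_l>s_i+L_i$. But then
$$z_{k_l}\in B_{s_l}(x)\subset B_{s_i+L_i}(x)\qquad\text{and}\qquad k_l<k_i,$$
which contradicts the definition of $k_i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:area} and \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Put $\delta:=\dist(a,\sA_f)$ and $\tau_0:=\delta_0\delta/2$. Let $K\geq K_0n^2$, and let $z$ lie outside $E(a)$ and outside all the sets $E(c)$, $c\in\sC'_f$.

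If $k\leq n$ and $|z_k-a|<\tau_0$, then $B(z_k,\tau_0)$ is admissible. By Proposition \ref{prop:crit}, we may apply Proposition \ref{prop:radius} with $\rho=K^{-C\log n}$. Together with \eqref{eq:typical}, this gives
$$K|z_k-a|>\tau_k\geq\tau_0\big(K^{-C\log n}/n\big)^C.$$
So there is $C_1=C_1(f)$ such that $|z_k-a|\geq\delta K^{-C_1\log n}$ for all $k\leq n$. By Lemma \ref{lem:E},
$$\omega\Big\{z:\min_{0\leq k\leq n}|z_k-a|<\delta K^{-C_1\log n}\Big\}\leq CnK^{-2}\leq\frac{K_0n^2}{K}.$$
The bound $K_0n^2/K$ is trivially true for $1<K<K_0n^2$ as well. Take $K=r^{-1/(C_1\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can write $\mu_f=\omega+dd^cg$ with $g\geq0$ H\"older continuous \cite[Proposition 1.18]{DS2}. Let $[\cdot,\cdot]\leq1$ be the chordal distance and put $g_a:=\log[\cdot,a]-g$. Then $g_a\leq0$ and $dd^cg_a=\delta_a-\mu_f$. Moreover $g_a(x)=\log|x-a|+O(1)$, uniformly in $x$ and $a$. Since $f^*\mu_f=d\cdot\mu_f$, integration by parts gives
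\begin{equation}\label{eq:parts}
e_n(a,\phi)=d^{-n}\int g_a\circ f^n\;dd^c\phi .
\end{equation}
This is justified by regularizing $\phi$, because $g_a\circ f^n$ lies in $L^{p'}(\omega)$, where $p'<\infty$ is the exponent conjugate to $p$.

Let $\delta=\dist(a,\sA_f)$ and $X(z):=\log^+(\delta/|f^n(z)-a|)$. Theorem \ref{thm:area} gives
$$\omega\{X>C^2(\log n)^2+t\}\leq e^{-t/(C\log n)}\qquad(t\geq0).$$
Hence $\|X\|_{L^{p'}}\leq C(f,p)(\log n)^2$. Since $|g_a\circ f^n|\leq X+\log(1/\delta)+C$, the theorem follows from \eqref{eq:parts} and H\"older's inequality.
\end{proof}

Corollary \ref{cor:julia} follows, as $\sJ_f$ is at positive distance from $\sA_f$.

\begin{rem}
The two propositions also show that, for area almost every $z\in\sJ_f$,
$$|Df^n(z)|\geq e^{-C(\log n)^2}\qquad\text{for all large }n.$$
Indeed, take $K=K_0n^2$. By Lemma \ref{lem:E} and the Borel--Cantelli lemma, Proposition \ref{prop:crit} applies to $z$ for all large $n$. Proposition \ref{prop:radius} then gives $\tau_n\geq e^{-C(\log n)^2}$, and Lemma \ref{lem:koebe}(2) gives $|Df^n(z)|\geq\tau_n/C$. In particular, the lower Lyapunov exponent is non-negative almost everywhere on $\sJ_f$. For unicritical polynomials this last fact is proved in \cite{LPS}.
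\end{rem}

\section{Proof of Theorem \ref{thm:log}}

\begin{proof}[Proof of Theorem \ref{thm:log}]
In this proof the constants may also depend on $a$. For $c\in\sC'_f$, write $c\succ x$ if $x$ lies in the closure of $\{f^j(c):j\geq1\}$. This relation is transitive, and $c\succ c$ exactly when $c$ is recurrent. Let
$$Y:=\{a\}\cup\{c\in\sC'_f:c\succ a\}.$$
By hypothesis $Y$ contains no recurrent critical point. So $\succ$ is a strict partial order on the finite set $Y$.

For each $x\in Y$ choose $r_x>0$ so small that $B(x,2r_x)$ is admissible, and meets $\{f^j(c):j\geq1\}$, for $c\in\sC'_f$, only if $c\succ x$. Let $K\geq8$, let $z\notin\bigcup_{x\in Y}E(x)$, and put $\rho_x:=\min_{0\leq k\leq n}|z_k-x|$.

If $|z_k-x|<r_x$, we apply Section \ref{sec:radius} with $\tau_0=r_x$. By \eqref{eq:hit}, every hit is at a critical point $c\succ x$, and such a point belongs to $Y$. Proposition \ref{prop:radius} and \eqref{eq:typical} give
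$$\rho_x\geq\frac{r_x}{K}\Big(\frac1n\min_{c\succ x}\rho_c\Big)^C,$$
where an empty minimum is read as $1$. By induction along the partial order, $\rho_a\geq(nK)^{-C}$.

With Lemma \ref{lem:E}, this yields $\omega\{\rho_a<r\}\leq n^Cr^{1/C}$ for all $0<r<1$. Hence $\|g_a\circ f^n\|_{L^{p'}}\leq C(f,a,p)\log n$, and \eqref{eq:parts} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(1) Here the constants may depend on $a$. Choose a small disk $D_1$ in a linearizing or B\"ottcher neighborhood of $a$, or compactly contained in an attracting petal at $a$. By the local theory \cite[\S\S8--10]{Mi}, there is $\gamma>0$ such that, on $D_1$ and for $n$ a multiple of $m$,
$$|f^n-a|\leq Ce^{-\gamma n}\qquad\text{or}\qquad|f^n-a|\leq Cn^{-\gamma}$$
in the attracting and the parabolic case respectively. Let $D_2$ be a small forward invariant disk around $\infty$. The functions $g_a\circ f^n$ are uniformly bounded on $D_2$.

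Take smooth probability measures $\sigma_i$ supported in $D_i$, and a smooth $\phi$ with $dd^c\phi=\sigma_2-\sigma_1$. By \eqref{eq:parts}, $d^ne_n(a,\phi)$ is at least $\gamma n-C$ in the attracting case, and at least $\gamma\log n-C$ in the parabolic case.

\medskip

(2) Keep $g$ and $g_a$ from Section \ref{sec:main}, and let $0<\beta\leq1$ be a H\"older exponent of $g$. Put
$$G:=\max(g_a,-n),\qquad\phi:=d^{-n}\,G\circ f^n .$$
Then $\nu:=dd^cG+\mu_f$ is a probability measure, and $dd^c\phi=d^{-n}(f^n)^*\nu-\mu_f$. So $\phi$ is d.s.h.\ and $\|dd^c\phi\|\leq2$.

The function $G$ has $\beta$-H\"older constant at most $Ce^n$, and $f$ is Lipschitz. Hence $G\circ f^n$ has $\beta$-H\"older constant at most $A^n$, for some $A=A(f)>1$. Its oscillation is at most $n$. Therefore, for $0<\eta<1$,
$$|\phi(x)-\phi(x')|\leq d^{-n}\,n^{1-\eta}A^{\eta n}\,|x-x'|^{\beta\eta}.$$
Choose $\eta$ with $A^\eta<d$ and put $\alpha:=\beta\eta$. Then $\|\phi\|_\alpha\leq C$.

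Finally, $\mu_f$ is invariant and has a bounded potential, so $\int g_a\,d\mu_f\geq-C$ uniformly in $a$. Thus
$$d^ne_n(a,\phi)=G(a)-\int G\,d\mu_f\leq-n-\int g_a\,d\mu_f\leq-n+C.\qedhere$$
\end{proof}

\end{document}
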